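# Optimal Markov chain approximations for transition densities of Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the transition densities of a given Lévy process can be approximated by a continuous-time Markov chain on a lattice of mesh $h$, when the chain may be chosen freely. In dimension one the answer is governed by the best constant in a weighted Bernstein inequality. For every Lévy process, the reciprocal of this constant is, up to universal factors, the mesh below which random walks can reproduce the characteristic exponent exactly on a given interval. Under a moment condition and a scaling condition, the same inequality gives matching upper and lower bounds for the logarithm of the optimal density error. For stable and tempered stable processes and for jump diffusions, in any dimension, the optimal error is $\exp(-\Theta(h^{-\gamma}))$ with an explicit $\gamma$.

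## 1. Introduction

Replacing a Markov process by a Markov chain on a lattice keeps probabilities nonnegative and preserves the maximum principle. This makes the method attractive in finance and in the numerical analysis of integro-differential equations. Its drawback is accuracy, since the familiar schemes with nonnegative rates have order at most two. For Lévy processes, we identify exactly how much accuracy has to be given up.

### 1.1. Short statement of problem and results

Let $X$ be a Lévy process with densities $p_t$. Mijatović, Vidmar and Jacka [16] discretise its generator on $\mathbb Z_h^d:=h\mathbb Z^d$ and find the rate at which the normalised transition probabilities converge to $p_t$. For their scheme the rate is in general at best linear once jumps are present, and it degenerates as the Blumenthal–Getoor index approaches $2$.

We ask for the error of the *best* chain on $\mathbb Z_h^d$, spatially homogeneous or not, for each individual $X$.

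For $d=1$ we answer this in terms of the best constant $\Omega(K,\varepsilon)$ in the inequality (2.3) below, which concerns entire functions of exponential type $K$. Theorem 2.2 shows that the characteristic exponent can be matched exactly on $[-2K,2K]$ as soon as $h\le 1/(12\,\Omega(K,0))$, and that this threshold is correct up to a universal factor. It assumes nothing about the Lévy triplet. Theorem 2.3 converts this into two-sided bounds for the densities.

Theorem 2.5 gives the optimal error explicitly, in every dimension, for a class containing the usual models. The table lists some univariate instances. We write $\Theta(g)$ for a quantity lying between two positive multiples of $g$.

| Process | Scheme of [16] | Best chain |
|---|---|---|
| Stable (two-sided) or CGMY, index $\alpha\in(1,2)$ | $O(h^{2-\alpha})$ | $\exp(-\Theta(h^{-\alpha}))$ |
| Normal inverse Gaussian | $O(h\log(1/h))$ | $\exp(-\Theta(h^{-1}))$ |
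| CGMY, $\alpha\in(0,1)$, without drift | $O(h)$ | $\exp(-\Theta(h^{-\alpha}))$ |
| CGMY, $\alpha\in(0,1)$, with drift | $O(h)$ | $\exp(-\Theta(h^{-\alpha/(2-\alpha)}))$ |
| Merton or Kou jump diffusion | $O(h)$ | $\exp(-\Theta(h^{-4/5}))$ |

Thus jumps help, and more active jumps help more. The reason is that the jump rates can be reweighted so as to cancel the discretisation error, including that of the Brownian part.

The proofs have two steps. We first decide when characteristic exponents can be matched, by duality with band-limited functions that are nonnegative on the lattice. We then transfer the estimates between exponents and transition kernels, in both directions.

### 1.2. Literature overview

Markov chain approximations of jump processes are used for option pricing in [15], and second-order convergence for diffusions is established in [19]. Powers of the discrete Laplacian give second-order schemes with nonnegative weights for the fractional Laplacian [5, 6]. Tankov [18] obtains high-order weak approximations by matching moments of the small jumps, with jumps that are not confined to a lattice.

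Closest to Theorem 2.5 are the spectral weights of Huang and Oberman [8], extended to asymmetric stable generators in [9]. They reproduce the exponent on $[-\pi/h,\pi/h]$. In the symmetric case they define a Markov chain when $\alpha\le1$, but they take negative values when $\alpha>1$. Apart from cases in which these weights happen to be nonnegative, we know of no exponentially convergent lattice chain in the literature. Nor do we know of an earlier characterisation of the optimal error for a general Lévy process.

Matching an exponent on an interval is a lattice version of Krein's extension problem [13]. Its polynomial counterpart, the truncated moment problem on the integers, has exact recursive solvability criteria [10, 11]. These too rest on duality with functions nonnegative on the lattice.

It is well known that Bernstein inequalities yield sampling inequalities and then, by the Hahn–Banach theorem, positive quadrature rules; see [12, 14]. Our upper bound in Theorem 2.5 follows that pattern. The new point in Theorems 2.2 and 2.3 is an inequality that is *necessary* as well as sufficient, for an arbitrary measure. Its form was suggested by Dyakonov's theorem [7] that differentiation is bounded on a model space exactly when the inner function has bounded derivative. Identity (3.6) is the classical formula for the norm of a boundary reproducing kernel [1].

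Section 2 states the results. Section 3 treats characteristic exponents and Section 4 transition kernels. Section 5 comments on expectations and computation.

## 2. Definitions, notation and statement of results

### 2.1. Setting

Let $X$ be an $\mathbb R^d$-valued Lévy process, not identically zero, with characteristic exponent
$$\Psi(p)=-\tfrac12\langle p,\Sigma p\rangle+i\langle\mu,p\rangle+\int\big(e^{i\langle p,x\rangle}-1-i\langle p,x\rangle 1_{\{|x|\le1\}}\big)\,d\lambda(x).$$
Put $\psi:=-\operatorname{Re}\Psi$ and $\psi^*(K):=\sup_{|p|\le K}\psi(p)$. Since $\sqrt\psi$ is subadditive, $\psi^*(2K)\le4\psi^*(K)$. For $f\in C_b^2$, the generator evaluated at the origin is
$$\ell(f):=\tfrac12\operatorname{tr}(\Sigma\nabla^2f(0))+\langle\mu,\nabla f(0)\rangle+\int\big(f(x)-f(0)-\langle x,\nabla f(0)\rangle1_{\{|x|\le1\}}\big)\,d\lambda(x).$$

A *chain* on $\mathbb Z_h^d$ is any semigroup $(P_s)_{s\ge0}$ of substochastic matrices indexed by $\mathbb Z_h^d$. A *walk* is a compound Poisson process on $\mathbb Z_h^d$. Its exponent is $\Phi(p)=\sum_{x\ne0}\lambda^h(x)(e^{i\langle p,x\rangle}-1)$, with summable rates $\lambda^h\ge0$.

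When $X$ has continuous densities, define for $t>0$
$$E_t(h):=\inf_{\text{chains}}\ \sup_{s\ge t}\ \sup_{x,y\in\mathbb Z_h^d}\big|p_s(y-x)-h^{-d}P_s(x,y)\big|,\qquad \bar E_t(h):=\sup_{0<H\le h}E_t(H).\tag{2.1}$$
The second quantity disregards exceptional meshes, such as those for which the atoms of $\lambda$ happen to lie on the lattice.

Suppose $f(x)=\int e^{i\langle p,x\rangle}n(dp)$, where $n$ is a complex measure with compact support, called the *spectrum* of $f$. Then $\ell(f)=\int\Psi\,dn$. If $f$ is real, $f(0)=0$ and $f\ge0$ on $\mathbb Z_h^d$, then every walk satisfies $\int\Phi\,dn=\sum f(x)\lambda^h(x)\ge0$. Hence
$$\ell(f)\ge-\|n\|\sup_{\operatorname{supp}n}|\Phi-\Psi|.\tag{2.2}$$

We write $\mathbb B_h:=[-\pi/h,\pi/h]^d$ and $\operatorname{sinc}x:=(\sin x)/x$. The positive constants $c,C$ may change from line to line. They may depend on $X$ and $t$, but not on $h$, $K$ or $\varepsilon$.

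The results on densities use the following hypothesis.

**Assumption 2.1.**

1. $\int_{|x|>1}|x|^\delta\,d\lambda<\infty$ for some $\delta\in(0,1]$.
2. There are $c,\beta>0$ such that $\psi(q)\ge c(|q|/|p|)^\beta\psi(p)>0$ whenever $|q|\ge|p|\ge1$.

Part 2 is the weak lower scaling condition [3], and it holds whenever $\Sigma$ is non-degenerate. Together with the subadditivity of $\sqrt\psi$, it gives $\psi(p)\ge c(|p|^2\wedge|p|^\beta)$ for all $p$, and $\psi(p)\ge c\psi^*(|p|)$ for $|p|\ge1$. In particular, $X$ then has smooth densities.

### 2.2. Summary of results

#### 2.2.1. Univariate case

Let $d=1$ and $\Sigma=\sigma^2$, and let
$$\rho(dx):=\sigma^2\delta_0(dx)+x^2\lambda(dx)$$
be Kolmogorov's canonical measure. Let $\mathcal G_K$ be the Hilbert space of entire functions of exponential type at most $K$ for which
$$\|G\|^2:=\int_{\mathbb R}(1+x^2)|G(x)|^2dx<\infty.$$
For $K\ge1$ and $\varepsilon\ge0$, let $\Omega(K,\varepsilon)$ be the least $\Omega\ge K$ such that
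$$\Big|\int\operatorname{Im}(\bar G\,G')\,d\rho\Big|+\big|\ell(x|G|^2)\big|\le\Omega\Big(\int|G|^2d\rho+\varepsilon\|G\|^2\Big)\qquad\text{for all }G\in\mathcal G_K.\tag{2.3}$$
Put $\Omega(K,\varepsilon)=\infty$ if there is no such number.

Both $G$ and $xG$ lie in the Paley–Wiener space, so all the forms in (2.3) are bounded on $\mathcal G_K$. Hence $\Omega(K,\varepsilon)<\infty$ for $\varepsilon>0$. Finding it is a generalised eigenvalue problem for Hermitian forms, in which neither the lattice nor a positivity constraint appears.

Let $h^*(K)$ be the supremum of those $h$ such that, for every $H\in(0,h]$, some walk on $\mathbb Z_H$ satisfies $\Phi=\Psi$ on $[-2K,2K]$. We set $\sup\emptyset:=0$.

**Theorem 2.2 (Exact matching of exponents).** *For every real Lévy process $X\not\equiv0$ and every $K\ge1$,*
$$\frac1{12\,\Omega(K,0)}\le h^*(K)\le\frac{17}{\Omega(K,0)}.$$

Next put
$$I(h):=\sup\big\{\psi^*(K):\ K\ge1,\ \ h\,\Omega\big(K,e^{-\psi^*(K)}\big)\le1\big\}.$$

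**Theorem 2.3 (Optimal convergence of transition kernels).** *Let $d=1$, let Assumption 2.1 hold, and let $t>0$. For all sufficiently small $h$,*
$$\exp\{-C\,I(h/20)\}\le\bar E_t(h)\le\exp\{-c\,I(12h)\}.$$
*The upper bound is attained by walks.*

So $\log(1/\bar E_t)$ and $I$ agree up to constant factors in the value and in the argument. The Lévy measure may have atoms, gaps and singular parts.

The next corollary shows that high activity of the small jumps can compensate for irregular large jumps, whereas low activity cannot.

**Corollary 2.4.** *In the setting of Theorem 2.3, the following hold for small $h$.*

1. *If $\beta>1$, and $\lambda$ has bounded support and a nonzero absolutely continuous part, then $\bar E_t(h)\le h^{c\log\log(1/h)}$.*
2. *If $\psi(p)=O(|p|)$ at infinity and the support of $\lambda$ has an isolated point, then $\bar E_t(h)\ge h^{C}$.*

#### 2.2.2. Multivariate case

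Let $d\ge1$ and put $\mu(r):=\mu-\int_{r<|x|\le1}x\,d\lambda(x)$.

**Theorem 2.5 (Explicit optimal rates).** *Suppose that $\lambda$ satisfies part 1 of Assumption 2.1 and has a density $\nu$ with*
$$c\,|x|^{-d-\alpha}e^{-V(x)}\le\nu(x)\le C\,|x|^{-d-\alpha}e^{-V(x)},$$
*where $-d\le\alpha<2$ and $V\ge0$ is a $C^2$ function with bounded Hessian. In each of the following cases, for every $t>0$ and all small $h$,*
$$\exp\{-Ch^{-\gamma}\}\le E_t(h)\le\exp\{-ch^{-\gamma}\}.$$

| Case | Conditions | $\gamma$ |
|---|---|---|
| (a) | $\Sigma=0$, $\ 0<\alpha<2$, $\ \mu(r)=O(r^{1-\alpha})$ as $r\downarrow0$ | $\alpha$ |
| (b) | $\Sigma=0$, $\ 0<\alpha<1$, $\ \mu(0+)\ne0$ | $\alpha/(2-\alpha)$ |
| (c) | $\Sigma$ non-degenerate | $4/(4-\alpha)$ |

The condition on $\mu(r)$ in (a) is automatic for $\alpha>1$, and for $\alpha<1$ it says that $\mu(0+)=0$. The density $\nu$ need not be continuous. Any Lipschitz $V\ge0$ is covered, after mollification. The Merton and Kou models fall under (c) with $d=1$ and $\alpha=-1$.

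## 3. Approximation of characteristic exponents

### 3.1. Duality

For a finite positive measure $m$ on $\mathbb B_h$, put $v_m(x):=\int(1-\cos\langle p,x\rangle)\,m(dp)$. Given $K\ge1$ and $h$, call $(f,m)$ a *test pair* if:

- $f$ is a real Schwartz function with spectrum in $[-2K,2K]^d$;
- $f(0)=0$ and $f\ge0$ on $\mathbb Z_h^d$;
- $f\ge v_m/2$ at the lattice points with $|x|\le2$.

Fix a function $\chi\ge0$ which is the characteristic function of a smooth symmetric density supported in the unit ball. Then $1-|x|^2/2\le\chi(x)\le1$.

**Lemma 3.1.** *Let $w\in C(\mathbb B_h;\mathbb R)$ and $\varepsilon\ge0$. Suppose that $\ell(f)\ge\int w\,dm-\varepsilon\|f\|_1$ for every test pair. Let $R\ge2$ and*
$$\eta>\eta_0:=2\varepsilon R^d\|\chi\|_1+2\int\big(1\wedge|x|^2/R^2\big)\,d\lambda.$$
*Then some walk on $\mathbb Z_h^d$ with finitely many jump sizes satisfies*
$$|\Phi-\Psi|<\eta\ \text{ on }J:=[-2K+1/R,\,2K-1/R]^d,\qquad-\operatorname{Re}\Phi>w-\eta\ \text{ on }\mathbb B_h.$$

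*Proof.* In $C(J;\mathbb C)\times C(\mathbb B_h;\mathbb R)$, the pairs $(\Phi,-\operatorname{Re}\Phi)$ arising from such walks form a convex cone. Suppose that it misses the open convex set
$$U:=\{(A,B):\ |A-\Psi|<\eta,\ B>w-\eta\}.$$
By the Hahn–Banach theorem, some nonzero functional $\operatorname{Re}\int A\,dn-\int B\,dm$ is nonnegative on the cone and nonpositive on $U$. The second property gives $m\ge0$ and
$$\operatorname{Re}\int\Psi\,dn-\int w\,dm+\eta(\|n\|+\|m\|)\le0.\tag{3.1}$$
The first shows that $F(x):=\operatorname{Re}\int(e^{i\langle p,x\rangle}-1)\,dn$ satisfies $F\ge v_m$ on the lattice. Hence $f:=F\chi(\cdot/R)$ and $m$ form a test pair.

We have $|F|\le2\|n\|$. Also $F-f$ vanishes to third order at the origin, so $\ell(F-f)=\int(F-f)\,d\lambda$. Therefore
$$\operatorname{Re}\int\Psi\,dn=\ell(F)\ge\int w\,dm-\eta_0\|n\|,$$
which contradicts (3.1). ∎

### 3.2. Sufficiency of the Bernstein inequality

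For the rest of Section 3, $d=1$. Write $G^*(z):=\overline{G(\bar z)}$.

We use Akhiezer's factorisation [2, §7.5]. Let $q\not\equiv0$ be entire of exponential type at most $2K$, and bounded and nonnegative on $\mathbb R$. Then $q=GG^*$, where $G$ has type at most $K$ and
$$G(z)=A\,z^je^{bz}\prod_\zeta(1-z/\zeta)\,e^{z\operatorname{Re}(1/\zeta)},\qquad b\in\mathbb R,\quad\operatorname{Im}\zeta\le0.\tag{3.2}$$
One obtains (3.2) by halving the Hadamard product of $q$. The bound on the type holds because, in the upper half-plane, $|G^*|\le|G|$ and $G^2$ is $q$ divided by its Blaschke product.

Put
$$\psi_1(p):=\int_{|x|\le1}\frac{1-\cos px}{x^2}\,d\rho(x)\ \ge\ \psi(p)-2\lambda(\{|x|>1\}),$$
where the integrand is extended continuously to $x=0$.

**Proposition 3.2.** *There are universal constants $c_0,C_0>0$ such that, if $h\,\Omega(K,\varepsilon)\le1/12$, then every test pair satisfies*
$$\ell(f)\ge c_0\int\psi_1\,dm-C_0K^3\varepsilon\|f\|_1.$$

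*Proof.* Write $\Omega:=\Omega(K,\varepsilon)$ and $v:=v_m$. Note that $h\le1/12$.

*Step 1: removing the sign changes.* The function $x^2(\operatorname{sinc}^4(x/4)+\operatorname{sinc}^4(x/4+1))$ has type $1$, is positive off the origin, and is comparable to $x^{-2}$ at infinity. We add a small multiple of it to $f$, and let the multiple tend to zero at the end. So we may assume that $f$ is integrable, of type at most $2K$, and strictly positive both on $\mathbb Z_h\setminus\{0\}$ and outside a compact set.

Since $f(x)/x$ is negative at $-h$ and positive at $h$, it has a zero $a\in(-h,h)$. Write
$$f(x)=x(x-a)g(x).$$
The function $g$ is a second divided difference of $f$, so $|g|\le\|f''\|_\infty\le CK^3\|f\|_1$. Using this bound for $|x|\le1$, we get
$$\int(1+x^2)|g|\,dx\le C_0K^3\|f\|_1.$$

On $\mathbb Z_h\setminus\{0\}$ we have $g\ge f/(2x^2)>0$. Hence $\{g<0\}$ is a finite union of disjoint intervals $(x_k-r_k,x_k+r_k)$ with $r_k\le h$. Put
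$$t_k(x):=\frac{r_k^2}{(x-x_k)^2},\qquad q:=\frac{g}{\prod_k(1-t_k)}.$$
This replaces the zeros at the two ends of each interval by a double zero at its centre. Thus $q$ is entire, of type at most $2K$, and nonnegative on $\mathbb R$, and $(1+x^2)q$ is integrable.

At any point at most one $t_k$ exceeds $1$. It follows that $1-\sum t_k\le\prod(1-t_k)\le1$, and so
$$0\le q-g\le q\sum_kt_k.\tag{3.3}$$
Write $q=|G|^2$ on $\mathbb R$, with $G\in\mathcal G_K$ as in (3.2).

*Step 2: leaving the real axis.* Let $\rho_\varepsilon:=\rho+\varepsilon(1+x^2)dx$, $G_y:=G(\cdot+iy)$ and $N(y):=\int|G_y|^2d\rho_\varepsilon$. Differentiation is a bounded operator on $\mathcal G_K$, so $G_y\in\mathcal G_K$ and
$$N'(y)=-2\int\operatorname{Im}(\bar G_yG_y')\,d\rho_\varepsilon.$$
For $F\in\mathcal G_K$ we have $x^2\operatorname{Im}(\bar FF')=\operatorname{Im}(\overline{xF}\,(xF)')$. The usual $L^2$ Bernstein inequality therefore gives
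$$\int(1+x^2)\,|\operatorname{Im}(\bar FF')|\,dx\le K\|F\|^2.\tag{3.4}$$
By (2.3), (3.4) and $K\le\Omega$, we get $|N'|\le4\Omega N$. Hence
$$N(2h)\le e^{2/3}N(0)\le2N(0).$$

No factor in (3.2) decreases in modulus when $x$ is replaced by $x+2ih$, and each $x_k$ is a zero of $G$. Together with (3.3), this gives
$$|G_{2h}|^2\ge q\prod_k\Big(1+\frac{4h^2}{(x-x_k)^2}\Big)\ge q+4(q-g).$$
It follows that $\int(q-g)\,d\rho_\varepsilon\le N(0)/4$.

Both $q$ and $q-g$ are squared moduli of elements of $\mathcal G_K$. So (2.3) gives $|\ell(xg)|\le\frac54\Omega N(0)$. Consequently
$$\begin{aligned}\ell(f)=\int g\,d\rho-a\,\ell(xg)&\ge\Big(\frac34-\frac5{48}\Big)N(0)-\varepsilon\int(1+x^2)g\,dx\\&\ge\frac14N(2h)-C_0K^3\varepsilon\|f\|_1.\end{aligned}\tag{3.5}$$

*Step 3: a lower bound for $N(2h)$.* Let $x=\theta u+(1-\theta)u'$ with $\theta\in[0,1]$ and $0\le u'-u\le4h$. For $\operatorname{Im}\zeta\le0$,
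$$\begin{aligned}|u-\zeta|^{2\theta}|u'-\zeta|^{2(1-\theta)}&\le\theta|u-\zeta|^2+(1-\theta)|u'-\zeta|^2\\&=|x-\zeta|^2+(x-u)(u'-x)\le|x+2ih-\zeta|^2.\end{aligned}$$
By (3.2), this implies $|G(x+2ih)|^2\ge q(u)\wedge q(u')$.

Now let $|x|\le1$. We claim that $u$ and $u'$ can be chosen as nonzero lattice points in $[-2,2]$ at which $v(u)/u^2$ and $v(u')/u'^2$ are at least $v(x)/(81x^2)$.

If $|x|\le h$, take $u=-h$ and $u'=h$. This works because
$$\frac{v(x)}{x^2}\le\frac12\int p^2\,dm\le\frac{\pi^2}{4}\,\frac{v(h)}{h^2}.$$

If $|x|>h$, let $s\neq0$ be the lattice point in $[x,x+h)$. Let $u'$ be whichever of $s$ and $s+h$ gives the larger value of $v$, taking $s$ in case of a tie. The function $\sqrt v$ is even and subadditive, and it is nondecreasing on $[0,h]$. Hence
$$\sqrt{v(x)}\le\sqrt{v(s)}+\sqrt{v(h)}\le3\sqrt{v(u')}.$$
Also $0<|u'|\le3|x|$. Choosing $u$ in the same way to the left of $x$ proves the claim.

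At these lattice points $q(u)\ge g(u)\ge v(u)/(4u^2)$, and likewise for $u'$. Thus $|G(x+2ih)|^2\ge v(x)/(324x^2)$ on $[-1,1]$, and
$$N(2h)\ge\frac1{324}\int\psi_1\,dm.$$
Inserting this in (3.5) completes the proof. ∎

### 3.3. Necessity of the Bernstein inequality

**Proposition 3.3.** *Let $K\ge1$, $h>0$ and $\eta\ge0$. Suppose that for every $H\in[h/2,h]$ some walk on $\mathbb Z_H$ satisfies $|\Phi-\Psi|\le\eta$ on $[-2K,2K]$. Then the left-hand side of (2.3) is at most*
$$\frac{17}h\int|G|^2d\rho+K\eta\Big(\frac{17}h+3K\Big)\|G\|^2.$$
*In particular, $\Omega(K,K\eta)\le20/h$ if $hK\le1$.*

*Proof.* Put $\varepsilon:=K\eta$. Let $f$ be real and integrable, of type at most $2K$, with $f(0)=0$. If $f\ge0$ on $\mathbb Z_H$ for some $H\in[h/2,h]$, then (2.2) gives $\ell(f)\ge-\varepsilon\|f\|_1$.

Taking $f=x(x\pm h)|G|^2$ and $H=h$ yields
$$|\ell(x|G|^2)|\le\frac1h\int|G|^2d\rho+\varepsilon\Big(\frac1h+1\Big)\|G\|^2.$$
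It remains to estimate the first term in (2.3).

*Step 1: reductions.* The map $G\mapsto(x+i)G$ is an isometry of $\mathcal G_K$ onto a closed hyperplane of the Paley–Wiener space. Finite cardinal series are dense in that space, and hence those lying in the hyperplane are dense in the hyperplane. We may therefore assume that $G$ is a nonzero rational function times $\sin Kx$. If $\zeta_1,\dots,\zeta_n$ are its non-real zeros, then on $\mathbb R$
$$\operatorname{Im}(\bar GG')=|G|^2\sum_j\frac{\operatorname{Im}\zeta_j}{|x-\zeta_j|^2}.$$
Reflecting a zero in the real axis does not change $|G|$ on $\mathbb R$. So we may also assume that $\operatorname{Im}\zeta_j>0$ for all $j$.

*Step 2: an integral of squares.* The function $B:=G/G^*$ is a unimodular constant times $\prod_jb_j$, where $b_j(x):=(x-\zeta_j)/(x-\bar\zeta_j)$. For real $x$,
$$\int_{\mathbb R}\frac{|B(x)-B(z)|^2}{(x-z)^2}\,dz=4\pi\sum_j\frac{\operatorname{Im}\zeta_j}{|x-\zeta_j|^2}.\tag{3.6}$$
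Indeed, by telescoping, $(B(x)-B(z))/(x-z)$ equals, up to that constant,
$$\sum_j\frac{2i\operatorname{Im}\zeta_j\,\prod_{l>j}b_l(x)}{x-\bar\zeta_j}\cdot\frac{\prod_{l<j}b_l(z)}{z-\bar\zeta_j}.$$
The functions of $z$ appearing here are orthogonal in $L^2(\mathbb R)$ by Cauchy's theorem, and their squared norms are $\pi/\operatorname{Im}\zeta_j$.

For real $z$ define
$$k_z(x):=|G(x)|^2\,\frac{|B(x)-B(z)|^2}{(x-z)^2}=\Big|\frac{G(x)-B(z)G^*(x)}{x-z}\Big|^2.$$
The last numerator vanishes at $x=z$, so $k_z$ is the squared modulus of an element of $\mathcal G_K$. By (3.6) and (3.4),
$$k_z(x)\le\frac{4|G(x)|^2}{(x-z)^2},\qquad\int k_z\,dz=4\pi\operatorname{Im}(\bar GG'),\qquad\iint x^2k_z(x)\,dx\,dz\le4\pi K\|G\|^2.$$

*Step 3: averaging over the mesh.* Let $S_H:=\{z:\operatorname{dist}(z,\mathbb Z_H\setminus\{0\})\ge h/12\}$. The function
$$f_H(x):=x^2\Big(\frac{96}h|G(x)|^2-\int_{S_H}k_z(x)\,dz\Big)$$
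is integrable, has spectrum in $[-2K,2K]$, vanishes at $0$, and is nonnegative on $\mathbb Z_H$. Hence
$$\int_{S_H}\Big(\int k_z\,d\rho\Big)dz\le\frac{96}h\int|G|^2d\rho+\varepsilon\Big(\frac{96}h+4\pi K\Big)\|G\|^2.\tag{3.7}$$

Let $H$ be uniform on $[h/2,h]$ and fix $z\ge0$. We have $z\notin S_H$ only if $|z-jH|<h/12$ for some integer $j\ge1$. For a given $j$, this has probability at most $1/(3j)$. If $j_0$ is the least $j$ for which it can happen, then every such $j$ satisfies
$$jh/2<z+h/12<j_0h+h/6,$$
so that $j\le2j_0$. Since $\sum_{j=j_0}^{2j_0}1/j\le3/2$, the event $z\in S_H$ has probability at least $1/2$. By symmetry the same holds for $z<0$.

Averaging (3.7) over $H$ therefore gives
$$\int\operatorname{Im}(\bar GG')\,d\rho\le\frac{48}{\pi h}\int|G|^2d\rho+\varepsilon\Big(\frac{48}{\pi h}+2K\Big)\|G\|^2.$$
As $48/\pi+1<17$, the proposition follows. ∎

*Proof of Theorem 2.2.* Let $H\,\Omega(K,0)\le1/12$. Apply Proposition 3.2 and Lemma 3.1 with $\varepsilon=0$ and $w=0$, and let $R\to\infty$. We obtain walks on $\mathbb Z_H$, with rates $\lambda_j$, whose exponents $\Phi_j$ converge to $\Psi$ locally uniformly on $(-2K,2K)$. For $r\in(0,1]$,
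$$\sum_x\lambda_j(x)(1-\operatorname{sinc}rx)=-\frac1{2r}\int_{-r}^r\operatorname{Re}\Phi_j(p)\,dp.$$
Taking $r=1$ bounds the total masses of the $\lambda_j$, and taking $r$ small shows that they are tight. A subsequence therefore converges in $\ell^1$. The limiting walk has exponent $\Psi$ on $[-2K,2K]$, which proves the lower bound.

Conversely, let $0<h<h^*(K)$. Proposition 3.3 with $\eta=0$ shows that (2.3) holds with $\Omega=17/h$ and $\varepsilon=0$. It remains to check that $17/h\ge K$.

We have $\rho\ne0$, since otherwise (2.3) would force $\mu=0$ and hence $X\equiv0$. Given $0<K'<K$, take $G=e^{iK'x}S$, with $S\in\mathcal G_{K-K'}$ real and $\int S^2d\rho>0$. Then (2.3) gives $17/h\ge K'$. Thus $\Omega(K,0)\le17/h$. ∎

## 4. Rates of convergence for transition kernels

Assumption 2.1 is in force throughout this section, and $t>0$ is fixed.

### 4.1. Transfer between exponents and kernels

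Here $d$ is arbitrary. The first proposition is the Fourier inversion argument of [16], made uniform in time.

**Proposition 4.1.** *Let $1\le K\le\pi/h$ and $0<\eta<1$. If a walk on $\mathbb Z_h^d$ satisfies $|\Phi-\Psi|\le\eta$ on $[-K,K]^d$, then its error in (2.1) is at most*
$$CK^d\eta^{1/4}+Ce^{-c\psi^*(K)}+\int_{\mathbb B_h\setminus[-K,K]^d}e^{t\operatorname{Re}\Phi(p)}\,dp.$$

*Proof.* The functions $p_s$ and $h^{-d}P_s(0,\cdot)$ are the inverse Fourier transforms of $e^{s\Psi}$ and $e^{s\Phi}1_{\mathbb B_h}$. For $s\ge t$, the region outside $[-K,K]^d$ contributes the last two terms.

Inside the cube, put $s_0:=\eta^{-1/2}$. If $s\le s_0$, then $|e^{s\Phi}-e^{s\Psi}|\le s\eta\le\eta^{1/2}$. If $s>s_0$, then both exponentials have modulus at most $e^{1-s_0\psi}$, whose integral is at most $Cs_0^{-d/2}\le C\eta^{1/4}$. ∎

The second proposition goes in the opposite direction and applies to all chains.

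**Proposition 4.2.** *There are $b,C>0$ with the following properties. Let $h\le1$ and $E_t(h)<E<1$. Then:*

1. $E\ge\exp\{-C\psi^*(1/h)\}$.
2. *Some walk on $\mathbb Z_h^d$ satisfies $|\Phi(p)-\Psi(p)|\le CE^be^{t\psi(p)}$ for all $p\in\mathbb B_h$.*

*Proof.* Take a chain whose error in (2.1) is at most $E$. Let $s\in[t,T]$, where $T$ will be chosen independently of $h$ and $E$.

*Step 1: the sampled density.* The Fourier coefficients of the periodic function $u\mapsto h^d\sum_{y\in\mathbb Z_h^d}p_{s/2}(y-u)$ have moduli $e^{-s\psi(2\pi k/h)/2}$, $k\in\mathbb Z^d$. So this function is bounded almost everywhere, uniformly in $h\le1$. Moreover,
$$p_s(y)\le2\int_{|u|\ge|y|/2}p_{s/2}(u)\,p_{s/2}(y-u)\,du.$$
Summing over $y$ and using $\sup_{s\le T}\mathsf E|X_s|^\delta<\infty$ [17, Theorems 25.3 and 25.18], we obtain
$$h^d\sum_{|y|>R}p_s(y)\le C\,\mathsf P(|X_{s/2}|\ge R/2)\le CR^{-\delta}.$$
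The same bound holds on every translate of the lattice. Hence Poisson's formula is valid pointwise:
$$h^d\sum_yp_s(y)e^{i\langle p,y\rangle}=\sum_{k\in\mathbb Z^d}e^{s\Psi(p+2\pi k/h)}.\tag{4.1}$$
Taking $R=E^{-1/(d+\delta)}$, we get for every lattice point $x$
$$\sum_y\big(h^dp_s(y)-P_s(x,x+y)\big)^+\le C(R^dE+R^{-\delta})\le CE^{\delta/(d+\delta)}.\tag{4.2}$$
The rows of $P_s$ have mass at most one. So (4.1) and (4.2) give
$$\sum_{k\ne0}\operatorname{Re}e^{s\Psi(2\pi k/h)}\le CE^{\delta/(d+\delta)}.\tag{4.3}$$

*Step 2: proof of part 1.* Let $\Lambda:=\min_{k\ne0}\psi(2\pi k/h)$. By the scaling condition, $\Lambda$ is comparable to $\psi^*(1/h)$, and $\psi(2\pi k/h)\ge c|k|^\beta\Lambda$. Hence there is a $k_0$, independent of $h$, such that
$$\sum_{|k|>k_0}e^{-s\psi(2\pi k/h)}\le\tfrac14e^{-s\Lambda}\qquad\text{for all }s\ge t.$$
Let $n$ be the number of $k$ with $|k|\le k_0$, and set $T:=6^nt+1$. By Dirichlet's approximation theorem, there is an integer $j\in[1,6^n]$ such that $jt\operatorname{Im}\Psi(2\pi k/h)$ lies within $\pi/3$ of $2\pi\mathbb Z$ for all $|k|\le k_0$. For $s=jt$, the left-hand side of (4.3) is then at least $\frac14e^{-s\Lambda}$. Thus
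$$e^{-T\Lambda}\le CE^{\delta/(d+\delta)},$$
which proves part 1.

*Step 3: proof of part 2.* For $p\in\mathbb B_h$ we have $|p+2\pi k/h|\ge\pi|k|/h$. The terms with $k\ne0$ in (4.1) therefore have total modulus at most $Ce^{-c\Lambda}$. By Step 2, this is at most a constant times a positive power of $E$. Combining this with (4.2), we find a $b>0$ such that
$$\sum_y\big|h^dp_s(y)-P_s(x,x+y)\big|\le CE^{2b},\qquad\|P_se_p-e^{s\Psi(p)}e_p\|_\infty\le CE^{2b},\tag{4.4}$$
where $e_p(x):=e^{i\langle p,x\rangle}$ and $p\in\mathbb B_h$.

Let $\tau:=E^b$. Apply (4.4) at the times $t$ and $t+\tau$, and use $P_{t+\tau}=P_\tau P_t$. This gives
$$|P_\tau e_p(0)-e^{\tau\Psi(p)}|\le CE^{2b}e^{t\psi(p)}.$$
The walk with rates $P_\tau(0,y)/\tau$ has exponent $\Phi(p)=(P_\tau e_p(0)-P_\tau e_0(0))/\tau$. Hence
$$|\Phi-\Psi|\le CE^be^{t\psi}+\tau|\Psi|^2.$$
Finally, $|\Psi(p)|^2\le C(1+|p|^4)\le Ce^{t\psi(p)}$. ∎

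### 4.2. Univariate case

*Proof of Theorem 2.3.* Since $K\le\Omega(K,\varepsilon)<\infty$ for $\varepsilon>0$, the function $I$ is finite and tends to infinity as $h\downarrow0$.

For the upper bound, choose $K$ admissible in the definition of $I(12h)$, with $\psi^*(K)\ge I(12h)/2$. Put $\varepsilon:=e^{-\psi^*(K)}$ and let $H\le h$. Proposition 3.2 and Lemma 3.1, with $R=\varepsilon^{-1/2}$, give a walk on $\mathbb Z_H$ such that
$$|\Phi-\Psi|\le CK^3\varepsilon^{\delta/2}\ \text{ on }[-K,K],\qquad-\operatorname{Re}\Phi\ge c_0\psi-C\ \text{ on }\mathbb B_H.$$
Powers of $K$ are negligible against powers of $\varepsilon$, because $\psi^*(K)\ge cK^\beta$. Proposition 4.1 now gives $E_t(H)\le Ce^{-c\psi^*(K)}$, as required.

For the lower bound, put $E:=2\bar E_t(h)$. This tends to zero by the upper bound. By part 1 of Proposition 4.2, it is positive and $\log(1/E)\le C\psi^*(1/h)$.

Fix a small $\theta\in(0,b/(4t+1))$ and choose $K$ with $\psi^*(K)=\theta\log(1/E)$. Then $1\le K\le1/h$ for small $h$. By part 2 of Proposition 4.2, the hypothesis of Proposition 3.3 holds with $\eta=CE^{b-4t\theta}$. Since $K\le C(\log(1/E))^{1/\beta}$, for small $h$ we have
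$$K\eta\le E^\theta=e^{-\psi^*(K)}.$$
Thus $\Omega(K,e^{-\psi^*(K)})\le20/h$, and so $I(h/20)\ge\theta\log(1/E)$. ∎

*Proof of Corollary 2.4.* Let $K$ be large and put $\varepsilon:=e^{-\psi^*(K)}$.

*Part 1.* Let $\rho$ be carried by $J=[-L,L]$, and let $\|G\|=1$. The left-hand side of (2.3) is at most $C\|G\|_{C^2(J)}^2$. Also $|G^{(j)}|\le K^{j+1/2}$ on $\mathbb R$.

Put $n:=\lceil A\psi^*(K)/\log K\rceil$, so that $n\ge K^{(1+\beta)/2}$. If the constant $A$ is large, the Taylor polynomial $Q$ of $G$ of degree $n+1$ satisfies
$$\|G-Q\|_{C^2(J)}\le CK^3(eKL/n)^n\le\varepsilon.$$
The measure $\rho$ dominates a multiple of Lebesgue measure on a set of positive measure. The Remez and Markov inequalities [4, §5.1] therefore give $\|Q\|_{C^2(J)}\le e^{Cn}\|Q\|_{L^2(\rho)}$. It follows that $\Omega(K,\varepsilon)\le e^{Cn}$.

Since $\log K\ge c\log\psi^*(K)$, we conclude that $I(h)\ge c\log(1/h)\log\log(1/h)$.

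*Part 2.* The isolated point $x_0$ is an atom of $\rho$, and a neighbourhood of it carries no other mass. For $y\in(0,1]$, take
$$G(x)=(x-x_0+iy)S(x),\qquad S(x):=\operatorname{sinc}^{\lfloor K\rfloor}(x-x_0).$$
Then $\operatorname{Im}(\bar GG')=-yS^2$ and $\|G\|\le C$. Hence
$$\Omega(K,\varepsilon)\ge\frac{cy}{y^2+e^{-cK}+\varepsilon}.$$
As $\psi^*(K)\le CK$, choosing $y$ to be a small power of $\varepsilon$ gives $\Omega(K,\varepsilon)\ge ce^{c\psi^*(K)}$. Thus $I(h)\le C\log(1/h)$.

Both claims now follow from Theorem 2.3. ∎

### 4.3. Multivariate case

Assume the hypotheses of Theorem 2.5. For $|p|\ge1$, $\psi(p)$ is comparable to $|p|^\alpha$ in cases (a) and (b), and to $|p|^2$ in case (c). So Assumption 2.1 holds.

Fix a smooth concave function $\varphi$ on $[0,\infty)$ which equals the identity on $[0,1]$ and is constant on $[2,\infty)$. For $K\ge1$ put
$$V_K:=K^2\varphi(V/K^2),\qquad W(x):=(|x|+1/K)^{-d-\alpha}e^{-V_K(x)}.$$
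A nonnegative function with bounded Hessian satisfies $|\nabla V|^2\le CV$. Hence
$$0\le V_K\le2K^2,\quad|\nabla V_K|\le CK,\quad|\nabla^2V_K|\le C,\quad e^{-V}\le e^{-V_K}\le e^{-V}+e^{-K^2}.\tag{4.5}$$
In particular, $W$ varies by a bounded factor over distances of order $1/K$.

**Lemma 4.3.** *Let $f$ be a Schwartz function with spectrum in $[-2K,2K]^d$. Put $N:=\int|f|W\,dx$ and $M_j(x):=\sup_{|y-x|\le1/K}|\nabla^jf(y)|$. Then, for $0\le j\le4$,*
$$\int M_jW\,dx\le CK^jN,\qquad M_j(0)\le CK^{j-\alpha}N.$$

*Proof.* We use the argument of Plancherel and Pólya. Let $e$ be a coordinate vector and let $\Pi_y$ be the Poisson kernel at height $|y|\le1/K$. By (4.5),
$$\log W(x+se)+\log W(x-se)-2\log W(x)\ge-C\log(1+K|s|)-C(s^2\wedge K^2).$$
Integrating against $\Pi_y$ gives
$$\log W(x)\le C+\int\log W(x+se)\,\Pi_y(s)\,ds.$$
For bounded functions of exponential type at most $2K$ one has [2, §6.5]
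$$\log|f(x+iye)|\le2K|y|+\int\log|f(x+se)|\,\Pi_y(s)\,ds.$$
Add these two inequalities, apply Jensen's inequality, and integrate in $x$. The result is $\int|f(x+iye)|W(x)\,dx\le CN$.

Cauchy's formula on circles of radius $1/K$ now gives $\int|\partial_ef|W\le CKN$. By iteration, $\int|\nabla^jf|W\le C_jK^jN$ for all $j$. Both claims follow from the embedding $W^{d,1}\subset L^\infty$ on cubes of side $2/K$. For the second, note that $W$ is comparable to $K^{d+\alpha}$ on the cube centred at the origin. ∎

*Proof of Theorem 2.5.* Define $K_h$ to be $h^{-1}$, $h^{-1/(2-\alpha)}$ and $h^{-2/(4-\alpha)}$ in cases (a), (b) and (c), respectively. Then $\psi^*(K_h)$ is comparable to $h^{-\gamma}$.

*Upper bounds.* Let $K:=\kappa K_h$, where $\kappa>0$ is a small constant, so that $hK\le\kappa$. Let $(f,m)$ be a test pair, and let $r:=\vartheta/K$ with $\vartheta\in(0,1)$ small. Write $\ell(f)=D+J$, where
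$$D:=\tfrac12\operatorname{tr}(\Sigma\nabla^2f(0))+\langle\mu(r),\nabla f(0)\rangle,$$
$$J:=\int_{|x|\le r}\big(f-\langle x,\nabla f(0)\rangle\big)\nu\,dx+\int_{|x|>r}f\nu\,dx.$$

We first bound $J$. By Lemma 4.3, its first integral is at most $C\vartheta^{2-\alpha}N$ in modulus, and $\int_{|x|\le r}|f|W\le C\vartheta^dN$. On $\{|x|>r\}$, (4.5) gives
$$cW-\varepsilon\le\nu\le C_\vartheta W,\qquad\varepsilon:=CK^{d+\alpha}e^{-K^2},$$
with $c$ independent of $\vartheta$. Since $f\ge0$ on the lattice, $f\ge|f|-2\sqrt d\,hM_1$ everywhere. Hence
$$J\ge\big(c-C\vartheta^d-C\vartheta^{2-\alpha}-C_\vartheta\kappa\big)N-\varepsilon\|f\|_1.$$
Fix $\vartheta$ small. Then there is a $c_1>0$ such that $J\ge2c_1N-\varepsilon\|f\|_1$ for all small $\kappa$.

Consider cases (a) and (b), and let $e_1,\dots,e_d$ be the coordinate vectors. The inequalities $f(\pm he_i)\ge0=f(0)$ give
$$|\nabla f(0)|\le ChM_2(0)\le ChK^{2-\alpha}N.$$
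Moreover, $|\mu(r)|\le CK^{\alpha-1}$ in case (a) and $|\mu(r)|\le C$ in case (b). In both cases $|D|\le C\kappa N\le c_1N$ for small $\kappa$.

For $|u|\le\pi$ one has $n^{-1}\sum_{j=1}^n(1-\cos ju)\ge c(1\wedge n^2u^2)$. Averaging the inequality $f\ge v_m/2$ over the points $jhe_i$ with $1\le j\le1/(hK)$ therefore gives
$$c_1N\ge cK^\alpha M_0(0)\ge\int w\,dm,\qquad w(p):=cK^\alpha\big(1\wedge|p|^2/K^2\big).$$

Consider case (c). The convex cone generated by the matrices $zz^{\mathsf T}$, $z\in\mathbb Z^d$, is dense in the cone of nonnegative definite matrices, and so contains its interior. Subtracting first a small multiple of the identity, we can write $\Sigma=\sum_la_lz_lz_l^{\mathsf T}$ as a finite sum, with $a_l>0$ and with $e_1,\dots,e_d$ among the integer vectors $z_l$. By Taylor's formula,
$$D=\sum_la_l\frac{f(hz_l)+f(-hz_l)}{2h^2}+\sum_i\mu_i(r)\frac{f(he_i)-f(-he_i)}{2h}+O\big(h^2M_4(0)+h^2|\mu(r)|M_3(0)\big).$$
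Here $|\mu(r)|\le CK$. So the remainder is at most
$$Ch^2K^{4-\alpha}N=C\kappa^{4-\alpha}N\le c_1N.$$
As $hK\to0$, the two sums together are at least $ch^{-2}\sum_if(he_i)\ge\int w\,dm$, where now $w(p):=c|p|^2$.

In all three cases we have shown that
$$\ell(f)\ge\int w\,dm-\varepsilon\|f\|_1,$$
with $w\ge c\psi^*(K)$ outside $[-K,K]^d$. Lemma 3.1 with $R=e^{K^2/(2d)}$ gives a walk for which $\eta\le Ce^{-cK^2}$. Proposition 4.1 then yields $E_t(h)\le Ch^{-d}e^{-c\psi^*(K)}$, which is the upper bound.

*Lower bounds.* Case (a) is part 1 of Proposition 4.2. In the other two cases, let $K:=AK_h$ with $A$ a large constant.

In case (b), we may assume that $\mu_1(0+)\ne0$. Take
$$f(x):=x_1\big(x_1-h\operatorname{sgn}\mu_1(0+)\big)\chi(Kx).$$
For small $h$,
$$\ell(f)=-h|\mu_1(0+)|+\int f\nu\,dx\le-h|\mu_1(0+)|+C(K^{\alpha-2}+hK^{\alpha-1})\le-ch.$$

In case (c), take $f(x):=x_1^2(x_1^2-h^2)\chi(Kx)$. Then
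$$\ell(f)\le-\Sigma_{11}h^2+CK^{\alpha-4}\le-ch^2.$$

Each of these functions vanishes at $0$ and is nonnegative on the lattice. Its Fourier transform has bounded $L^1$ norm and is supported in $\{|p|\le K\}$, which lies in $\mathbb B_h$ for small $h$. By (2.2) and part 2 of Proposition 4.2,
$$ch^2\le CE_t(h)^b\,e^{t\psi^*(K)}.$$
Since $\psi^*(K)\le Ch^{-\gamma}$, the lower bound follows. ∎

## 5. Convergence of expectations and algorithm

The first inequality in (4.4) carries the results over to expectations. Under Assumption 2.1, if a chain $X^h$ started at $0$ has error at most $E<1$ in (2.1), then for every bounded $f$,
$$\Big|\mathsf E f(X_t^h)-h^d\sum_{y\in\mathbb Z_h^d}f(y)p_t(y)\Big|\le CE^{2b}\sup|f|.$$
In the setting of Theorem 2.5, the right-hand side can therefore be made $O(\exp(-ch^{-\gamma}))$. What remains is the error of the trapezoidal rule for $\int fp_t$, which depends on the regularity of $f$ and not on the chain.

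The walks attaining our upper bounds have finitely many jump sizes. Their rates solve the convex feasibility problem in Lemma 3.1. We have not given a closed formula for these rates or analysed the cost of computing them.

Two further limitations should be noted. Theorem 2.3 determines the logarithm of the error up to constants, so it does not identify the power when convergence is polynomial. Also, Theorems 2.2 and 2.3 rely on factorisation of entire functions of one variable, and for $d>1$ we have found the optimal rate only within the class of Theorem 2.5.
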